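\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\bK}{\mathsf{K}}
\newcommand{\bL}{\mathsf{L}}
\newcommand{\bM}{\mathsf{M}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\SP}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
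\title{Blow-ups and the Gromov-Witten/Pairs descendent
correspondence for toric 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the fully equivariant descendent
correspondence of Pandharipande and Pixton for toric 3-folds.
A dimension count shows that, in both Gromov-Witten and stable
pairs theory, the descendents of a point are universal
combinations of primary invariants of iterated blow-ups of the
point. The descendent correspondence then follows from the
primary one, for all three legs of the vertex at once.
We also recover the non-equivariant limit.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Descendent series}
Let $X$ be a nonsingular quasi-projective toric 3-fold with torus
$\T$, and write $H^*_\T(\bullet)=\Q[s_1,s_2,s_3]$. For a nonzero
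class $\beta\in H_2(X,\Z)$, put $d_\beta=\int_\beta c_1(T_X)$.

A class $\gamma\in H^*_\T(X,\Q)$ has descendents $\tau_k(\gamma)$
in two curve counting theories. Let $\overline{M}'_{g,r}(X,\beta)$
be the space of stable maps whose domains may be disconnected but
have no contracted connected component. Here $\tau_k(\gamma)$ is
the class $\psi^k\,\mathrm{ev}^*\gamma$ at a marked point. On the
space $P_n(X,\beta)$ of stable pairs \cite{PT}, with universal
sheaf $\mathbb{F}$, it is the push-forward along $X$ of
$\mathrm{ch}_{k+2}(\mathbb{F})\cdot\gamma$. A product $I$ of $r$
descendents has the partition functions
$$\bZ'_\GW(X;u\,|\,I)_\beta=\sum_g u^{2g-2}
\int_{[\overline{M}'_{g,r}(X,\beta)]^{vir}}I\,,$$
$$\bZ_\SP(X;q\,|\,I)_\beta=\sum_n q^n
\int_{[P_n(X,\beta)]^{vir}}I\,.$$
The integrals are $\T$-equivariant, and are defined by residues if
$X$ is not compact. Both functions are Laurent series over
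$\Q(s_1,s_2,s_3)$.

\subsection{Correspondence}
Let $\p$ be the class of a $\T$-fixed point. For a partition
$\alpha$ of size $|\alpha|$ and length $\ell(\alpha)$, set
$$\tau_\alpha(\p)=\prod_{j=1}^{\ell(\alpha)}\tau_{\alpha_j-1}(\p)\,,
\qquad \wt{\alpha}=|\alpha|+\ell(\alpha)\,.$$
We call $\wt\alpha$ the {\em weight} of $\alpha$. It is the
codimension of the condition $\tau_\alpha(\p)$ in both theories.

Let $\p_1,\dots,\p_m$ be the classes of the fixed points of $X$,
and let $w^j_1,w^j_2,w^j_3$ be the tangent weights at the $j^{th}$
point. Our purpose is a new proof of the main result of
Pandharipande and Pixton \cite[Theorems 1 and 3]{PP}.

\begin{Theorem}\label{main}
There is a matrix $\bK$, indexed by partitions of positive size and
with entries in $\Q[i,w_1,w_2,w_3]((u))$, which has the following
properties.
\begin{enumerate}
\item[(i)] $\bK_{\alpha,\ha}=0$ unless $|\alpha|\geq|\ha|$.
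\item[(ii)] Each $u$-coefficient of $\bK_{\alpha,\ha}$ is a
symmetric polynomial in $w_1,w_2,w_3$, homogeneous of degree
$\wt\alpha-\wt\ha$.
\item[(iii)] Put $\widehat\tau_\emptyset(\p_j)=1$ and
$\widehat\tau_\alpha(\p_j)=\sum_{\ha}
\bK_{\alpha,\ha}(w^j_1,w^j_2,w^j_3)\,\tau_{\ha}(\p_j)$.
For all $X$, $\beta$, and $\alpha^{(1)},\dots,\alpha^{(m)}$, the
series $\bZ_\SP$ below is rational in $q$, and
\begin{multline*}
(-q)^{-d_\beta/2}\,\bZ_\SP\Big(X;q\,\Big|
\prod_{j=1}^m\tau_{\alpha^{(j)}}(\p_j)\Big)_\beta\\
=(-iu)^{d_\beta}\,\bZ'_\GW\Big(X;u\,\Big|
\prod_{j=1}^m\widehat\tau_{\alpha^{(j)}}(\p_j)\Big)_\beta
\end{multline*}
after the substitution $(-q)^{1/2}=e^{iu/2}$.
\end{enumerate}
\end{Theorem}

\subsection{Non-equivariant limit}
The method also yields the form of the correspondence which
survives at $s_1=s_2=s_3=0$, \cite[Theorem 7]{PP}. For
$\gamma\in H^*_\T(X,\Q)$, push $\gamma$ forward along the small
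diagonal of $X^{\ell(\ha)}$ and write the result as
$\sum\theta_1\otimes\dots\otimes\theta_{\ell(\ha)}$. Define
$\tau_{\ha}(\gamma)=\sum\prod_j\tau_{\ha_j-1}(\theta_j)$.

\begin{Theorem}\label{limit}
There is a matrix $\widetilde\bK$, indexed by partitions of positive
size, with entries in $\Q[i,c_1,c_2,c_3]((u))$ which vanish unless
$|\alpha|\geq|\ha|$, such that the identity of Theorem
\ref{main}(iii) holds for the stable pairs insertion
$\prod_{j=1}^\ell\tau_{\alpha_j-1}(\gamma_j)$ and the Gromov-Witten
insertion
\begin{equation}\label{bar}
\sum_P\ \prod_{S\in P}\ \sum_{\ha}
\tau_{\ha}\big(\widetilde\bK_{\alpha_S,\ha}\cdot\gamma_S\big)\,.
\end{equation}
Here the $\gamma_j\in H^*_\T(X,\Q)$ are arbitrary, $c_k=c_k(T_X)$,
$P$ runs over the set partitions of $\{1,\dots,\ell\}$,
$\alpha_S=(\alpha_j)_{j\in S}$, and
$\gamma_S=\prod_{j\in S}\gamma_j$.
\end{Theorem}

\subsection{Method and earlier work}
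Let $r_N$ be the number of partitions of weight at most $N$.
Degeneration to the normal cone of a point $p$ shows that, in
either theory, the conditions of codimension at most $N$ imposed
at $p$ lie in a space of dimension at most $r_N$. Descendents are
such conditions. Others are obtained by blowing up $p$ repeatedly
and prescribing the multiplicities of the curve. The latter are
primary invariants of a toric 3-fold, so they agree in the two
theories by \cite{MOOP,MPT}. We exhibit $r_N$ of them which are
linearly independent, and which therefore span in both theories.
The $r_N$ Gromov-Witten descendents are independent as well. Hence
every stable pairs descendent is a combination of Gromov-Witten
descendents. Both independence statements come down to genus 0,
and no stable pairs invariant has to be calculated.

A descendent correspondence was predicted in \cite{MNOP}. The
proof in \cite{PP}, the only one we know of for Theorem
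\ref{main}, defines $\bK$ from the 1-leg vertex in bounded degree.
Three inductions then extend the correspondence to all degrees,
to two legs, and to three legs. The last two use the surfaces
$\cA_1$ and $\cA_2$, the correspondence for their capped rubber,
and a rank calculation with the topological vertex. The
rationality of the 3-leg vertex \cite{PP2} is a further input.
All of these steps are avoided here, and the 3-leg rationality is
obtained as a consequence. Like \cite{PP}, we rely on the primary
correspondence and on the rationality of the 1-leg vertex
\cite{PP1}. The one additional input is Givental's genus 0 mirror
theorem, for a single toric 3-fold. By uniqueness, our matrix is
that of \cite{PP}. We do not reprove the evaluation of its leading
terms or the applications given there.

Several ideas are borrowed. The dimension counts and the
separation of points in Section \ref{sdesc}, and the definition of
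$\widetilde\bK$, are from \cite{PP}. Matching the descendents of a
point with relative conditions on its exceptional divisor is due
to Hu, Li, and Ruan \cite{HLR}, following Maulik and Pandharipande
\cite{MP}. The same degeneration gives blow-up formulas of low
weight for 3-folds in \cite{HHKQ,Ke}. In genus 0, tangency
conditions are expressed through blow-ups by Gathmann \cite{Ga}
and, for surfaces, by McDuff and Siegel \cite{MS}. A route to the
descendent correspondence through relative geometries is suggested
in \cite{OOP}. Maulik and Ranganathan \cite{MR} have recently
proven the primary correspondence for all projective toric pairs
by logarithmic methods, leaving descendents to future work. Their
theorem covers a toric blow-up relative to its exceptional
divisor. We do not use it: the basis of blow-up conditions, which
is the new point of our argument, makes a comparison of these
relative theories unnecessary.

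\subsection{Plan of the paper}
Section \ref{scap} states the correspondence for the capped vertex
and lists the results we quote. The blow-up conditions and the
bound $r_N$ are the subject of Section \ref{slocal}. The two
independence statements are proven in Sections \ref{sdesc} and
\ref{sblow}, and Theorem \ref{main} in Section \ref{sproof}.
Section \ref{slimit}, which is not needed for Theorem \ref{main},
contains the proof of Theorem \ref{limit}.

\section{Capped vertices}\label{scap}

\subsection{Relative theories}\label{srel}
Let $D$ be a nonsingular divisor, possibly empty, in a nonsingular
3-fold $Y$. A relative condition $\lambda$ is a partition of
$D\cdot\beta$ with parts labelled by cohomology classes of $D$.
It prescribes unordered tangencies for maps, and a Nakajima class
on the Hilbert scheme of points of $D$ for pairs. We use the
conventions of \cite[Section 1.4]{MOOP}, and omit the label $1$.
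The normalized series are
\begin{align*}
\langle Y/D\,|\,I\,|\,\lambda\rangle^\SP_\beta
&=(-q)^{-d_\beta/2}\,\bZ_\SP(Y/D;q\,|\,I\,|\,\lambda)_\beta\,,\\
\langle Y/D\,|\,I\,|\,\lambda\rangle^\GW_\beta
&=(-iu)^{d_\beta+\ell(\lambda)-|\lambda|}\,
\bZ'_\GW(Y/D;u\,|\,I\,|\,\lambda)_\beta\,.
\end{align*}
For $\beta=0$, the bracket is $1$ if there are no insertions and
$0$ otherwise. A formula without the symbol $\SP$ or $\GW$ is
asserted in each theory separately.

Write $s=(s_1,s_2,s_3)$. The brackets lie in the fields
$$\kk_\SP=\Q(i,s)((q))\,,\qquad \kk_\GW=\Q(i,s)((u))\,.$$
Both contain $\kk=\Q(i,s,q)$, the second via $-q=e^{iu}$. Let
$$\Lambda=\Q(i)((u))[s_1,s_2,s_3]\subset\kk_\GW\,.$$

In complex degrees, $\tau_k(\gamma)$ has codimension
$k-1+\deg\gamma$, and a relative part $m$ with label $\delta$ has
codimension $m-1+\deg\delta$. Suppose $Y$ is projective and all
classes are homogeneous and non-localized. The moduli spaces are
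then proper, so the bracket is a homogeneous polynomial in $s$ of
degree
\begin{equation}\label{degree}
\mathrm{codim}(I)+\mathrm{codim}(\lambda)-d_\beta\,.
\end{equation}
It vanishes if \eqref{degree} is negative, and its value at $s=0$
is the non-equivariant invariant. If such a stable pairs bracket
lies in $\kk$, then it lies in $\Q(i,q)[s]\subset\Lambda$, because
divisibility of polynomials is unchanged by extending the
coefficient field.

\subsection{Vertex correspondence}
Let $U\subset(\PP^1)^3$ be the open set where at most one
coordinate is $\infty$, with tangent weights $s_1,s_2,s_3$ at
$p=(0,0,0)$. The boundary $D=U\setminus\C^3$ is a disjoint union of
three planes $D_1,D_2,D_3$. A triple of partitions
$\blam=(\lambda^1,\lambda^2,\lambda^3)$ is a relative condition
along $D$ and determines the curve class. The {\em capped vertex}
of \cite{MOOP,PP2} is
$$\bC(\tau_\alpha\,|\,\blam)=
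\langle U/D\,|\,\tau_\alpha(\p)\,|\,\blam\rangle\,.$$
The {\em 1-leg} vertex
$\bC(\tau_\alpha\,|\,\nu)=
\bC(\tau_\alpha\,|\,\emptyset,\emptyset,\nu)$
is a bracket of $\C^2\times\PP^1$ relative to the fiber over
$\infty$. We will deduce Theorem \ref{main} from the next
statement, which refines it as in \cite[Theorem 8]{PP}.

\begin{Theorem}\label{vertex}
All the series $\bC_\SP(\tau_\alpha\,|\,\blam)$ lie in $\kk$. There
is a unique matrix $\bK$ over $\kk_\GW$, indexed by partitions of
positive size and with finitely many nonzero entries in each row,
for which
\begin{equation}\label{vcorr}
\bC_\SP(\tau_\alpha\,|\,\blam)=\sum_{\ha}\bK_{\alpha,\ha}\,
\bC_\GW(\tau_{\ha}\,|\,\blam)
\end{equation}
for all $\blam$. With $w_k=s_k$, it satisfies (i) and (ii) of
Theorem \ref{main}.
\end{Theorem}

\subsection{Quoted results}
We use the four results below, all of which precede \cite{PP}.
Two genus 0 results are recalled where they are needed.

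\vspace{8pt}
\noindent{\bf (A) Degeneration} \cite{Li,LW,MPT}.
Suppose $Y$ degenerates, with nonsingular total space, to a
transverse union $Y'\cup_E Y''$, and the insertions and the
relative divisor extend to the family away from $E$. A bracket of
$Y$ is then
$$\sum\ \langle Y'/E\,|\cdots|\,\mu\rangle_{\beta'}\,
(-1)^{\ell(\mu)}\mathfrak{z}(\mu)\,
\langle Y''/E\,|\cdots|\,\mu^\vee\rangle_{\beta''}\,.$$
The sum is over the splittings of the curve class and the
insertions, and over the partitions $\mu$ labelled by a basis of
the cohomology of $E$. The labels of $\mu^\vee$ are the dual ones,
and $\mathfrak{z}(\mu)=|\mathrm{Aut}(\mu)|\prod_j\mu_j$. As in
\cite{BP,MOOP}, the formula holds equivariantly, and for residues
when the fixed loci of the moduli spaces are proper over the base.

\vspace{8pt}
\noindent{\bf (B) Capped localization}
\cite[Section 2.4]{MOOP}, \cite[Section 1]{PP2}.
The virtual localization formula \cite{GP} can be regrouped as
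follows. The bracket
$\langle X\,|\prod_j\tau_{\alpha^{(j)}}(\p_j)\rangle_\beta$ is a
finite sum over assignments of partitions to the two ends of each
compact invariant curve $C_e$. The two partitions have a common
size $d_e$, and $\sum_e d_e[C_e]=\beta$. Each term is a product of
\begin{enumerate}
\item[$\bullet$] a capped vertex
$\bC(\tau_{\alpha^{(j)}}\,|\,\cdot\,)$ for each fixed point,
evaluated at its tangent weights,
\item[$\bullet$] a {\em capped edge} for each $C_e$, that is, a
bracket without insertions of the normal bundle of $C_e$ relative
to the fibers over the two ends,
\item[$\bullet$] gluing factors, which in our normalization lie in
$\Q[s]$ and are the same in both theories.
\end{enumerate}
In both theories, a further primary insertion $\tau_0(\gamma)$
multiplies the term by $\sum_e d_e\int_{C_e}\gamma$.

\vspace{8pt}
\noindent{\bf (C) Primary correspondence}
\cite[Propositions 1 and 2]{MOOP}, \cite[Section 5]{MPT}.
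For capped edges, and for capped vertices without insertions, the
stable pairs series are rational in $q$ and the brackets of the
two theories agree after $(-q)^{1/2}=e^{iu/2}$.

\vspace{8pt}
\noindent{\bf (D) Rationality for one leg} \cite[Theorem 3]{PP1}.
The series $\bC_\SP(\tau_\alpha\,|\,\nu)$ lie in $\kk$.

\section{Insertions at a point}\label{slocal}

\subsection{Blow-up insertions}
Let $W=\PP^2\times\PP^1$. Denote by $S_0,S_\infty$ the fibers over
$0,\infty\in\PP^1$, and by $\bL$ the class of a fiber of
$W\to\PP^2$. Let $H\subset\PP^3$ be the plane at infinity. We view
each of
$$U/D\,,\qquad W/S_\infty\,,\qquad W\,,\qquad \PP^3/H$$
as containing the same chart $\C^3$, with origin $p$ and weights
$s_1,s_2,s_3$.

For any of these geometries $Y/D$, let $Y_0=Y$, and let $Y_1$ be
the blow-up at $p$. Let $Y_{j+1}$ be the blow-up of $Y_j$ at the
point where the last exceptional divisor meets the strict
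transform of the first axis. All the $Y_n$ are toric. Let
$E_1,\dots,E_n$ be the total transforms in $Y_n$ of the
exceptional divisors. We write $(\beta;d_1,\dots,d_n)$ for the
curve class on $Y_n$ which has image $\beta$ in $Y$ and degree
$d_j$ on $E_j$.

Integers $d_1,\dots,d_n$ and
$\epsilon_1,\dots,\epsilon_n\in\{0,1\}$ define a {\em blow-up
insertion} $\bB$ by the rule
$$\langle Y/D\,|\,\bB\cdot I\,|\,\lambda\rangle_\beta=
\Big\langle Y_n/D\,\Big|\prod_{j=1}^n\tau_0(E_j^2)^{\epsilon_j}
\cdot I\,\Big|\,\lambda\Big\rangle_{(\beta;d_1,\dots,d_n)}\,,$$
where the classes in $I$ are pulled back from $Y$. Since
$c_1(Y_n)=c_1(Y)-2\sum_jE_j$, the codimension of $\bB$ in
\eqref{degree} is
$$\wt{\bB}=\sum_{j=1}^n(2d_j+\epsilon_j)\,.$$
For a partition $\alpha$, let $\bB_\alpha$ be the blow-up insertion
with
$$n=\ell(\alpha)\,,\qquad 2d_j+\epsilon_j=\alpha_j+1\,.$$
Then all $d_j\geq1$, and $\wt{\bB_\alpha}=\wt\alpha$.

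\begin{Lemma}\label{agree}
The series $\bC(\bB_\alpha\,|\,\blam)=
\langle U/D\,|\,\bB_\alpha\,|\,\blam\rangle$ is the same element of
$\kk$ in the two theories.
\end{Lemma}

\begin{proof}
The plane $D_k$ contains no compact curve. The strict transform of
the $k^{th}$ axis has an invariant neighborhood
$\cO(a)\oplus\cO(b)\to\PP^1$ in $U_n$ whose fiber over $\infty$ is
$D_k$. The localization terms along $D_k$ are therefore those at
one end of a capped edge. Hence (B) applies to $U_n/D$: this end
carries the prescribed partition $\lambda^k$, and has no vertex or
gluing factor. The insertions $\tau_0(E_j^2)$ are primary, so the
terms of the two theories match by (C). The anticanonical degree
is even, so no square root of $q$ remains.
\end{proof}

\subsection{Degeneration to the normal cone}
Let $h$ be an equivariant hyperplane class on $H\cong\PP^2$.
Consider partitions $\mu$ with parts $m_j$ and labels $h^{a_j}$,
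where $a_j\in\{0,1,2\}$. Define
$$\wt\mu=4|\mu|-\mathrm{codim}(\mu)=\sum_j(3m_j+1-a_j)\,.$$
Every integer greater than 1 is uniquely of the form $3m+1-a$ with
$m\geq 1$ and $a\in\{0,1,2\}$. On the other hand,
$\wt\alpha=\sum_j(\alpha_j+1)$. Let $\cP_N$ be the set of ordinary
partitions of weight at most $N$, including $\emptyset$. We
conclude
\begin{equation}\label{count}
\#\{\mu : \wt\mu\leq N\}=\#\cP_N=r_N\,.
\end{equation}

By a {\em local insertion} $A$, we mean a blow-up insertion or a
descendent $\tau_\alpha(\p)$. In the second case,
$\wt{A}=\wt\alpha$. Set
$$\bR(A,\mu)=\langle\PP^3/H\,|\,A\,|\,\mu\rangle_{|\mu|}\,.$$

\begin{Lemma}\label{factor}
There are functions $\bG_\mu(\blam)$, independent of $A$, such that
$$\langle U/D\,|\,A\,|\,\blam\rangle=
\sum_{\wt\mu\leq\wt{A}}\bR(A,\mu)\,\bG_\mu(\blam)$$
for every local insertion $A$. Likewise, for a product $I$ of
descendents of $S_\infty$,
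$$\langle W\,|\,A\cdot I\rangle_{k\bL}=
\sum_{\wt\mu\leq\wt{A}}\bR(A,\mu)\,\bG'_\mu(k,I)\,.$$
Moreover, $\bR(A,\mu)=0$ if $\wt\mu>\wt{A}$.
\end{Lemma}

\begin{proof}
Let $Y$ be $U$ or $W$. Blow up $Y\times\C$ at $(p,0)$, with $\T$
acting trivially on the coordinate $t$ of $\C$. The special fiber
is $Y_1\cup\PP^3$, glued along $E_1=H$. The strict transform of
$p\times\C$ is a section through the origin of $\PP^3$. If
$x_1,x_2,x_3$ are the coordinates at $p$, then $x_k/t$ and $t$
identify a neighborhood of the section equivariantly with
$\C^3\times\C$.

The class of the section extends $\p$. In the product
neighborhood, we can also perform the $n$ blow-ups in all fibers
at once. This degenerates $Y_n$ to $Y_1\cup(\PP^3)_n$ and extends
the divisors $E_1,\dots,E_n$ of $Y_n$ away from the component
$Y_1$. Thus in both cases $A$ specializes to the $\PP^3$ side,
while $D$ and $S_\infty$ stay on $Y_1$. Given $\mu$, the curve
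class on $Y_1$ must be $(\beta;|\mu|)$, and the curve on the
$\PP^3$ side has degree $|\mu|$ and the multiplicities prescribed
by $A$. Now (A) gives both formulas, summed over all $\mu$, with
$$\bG_\mu(\blam)=(-1)^{\ell(\mu)}\mathfrak{z}(\mu)\,
\langle U_1/(E_1\cup D)\,|\,1\,|\,\mu^\vee,\blam\rangle$$
and with $\bG'_\mu$ defined in the same way from $W_1/E_1$.
Finally, by \eqref{degree}, $\bR(A,\mu)$ is a polynomial of degree
$\wt{A}-\wt\mu$.
\end{proof}

We will never compare $\bR$ or $\bG_\mu$ across the two theories.

\section{Independence: descendents}\label{sdesc}

\subsection{The 1-leg matrix}
Fix $N$. For $\alpha,\lambda\in\cP_N$, let
$$\bM(\alpha,\lambda)=
\langle W/S_\infty\,|\,\tau_\alpha(\p)\,|\,\lambda
\rangle_{|\lambda|\bL}\,.$$
A $\T$-fixed curve of class $k\bL$ is supported on the three
disjoint fibers through the fixed points $v\in S_0$. Writing
$x_\lambda=\prod_jx_{\lambda_j}$ for formal variables $x_a$,
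localization gives
\begin{equation}\label{caps}
\sum_\lambda\Big\langle W/S_\infty\,\Big|
\prod_v\tau_{\alpha^{(v)}}(\p_v)\,\Big|\,\lambda
\Big\rangle_{|\lambda|\bL}x_\lambda
=\prod_v\ \sum_\nu\bC(\tau_{\alpha^{(v)}}\,|\,\nu)\big|_v\,x_\nu\,,
\end{equation}
where $|_v$ denotes evaluation at the tangent weights of $v$.
In particular, $\bM_\SP$ has entries in $\kk$ by (D).

Write $\lambda\preceq\alpha$ if both
$$|\lambda|+\ell(\lambda)\leq|\alpha|+\ell(\alpha)
\quad\text{and}\quad
|\lambda|-\ell(\lambda)\leq|\alpha|-\ell(\alpha)\,.$$
The relation is transitive. It implies $|\lambda|\leq|\alpha|$,
with equality only if the lengths also agree. Let $\mathcal{R}_N$
be the ring of matrices indexed by $\cP_N$ whose
$(\alpha,\lambda)$ entry lies in $\Lambda$, is homogeneous in $s$
of degree $\wt\alpha-\wt\lambda$, and vanishes unless
$\lambda\preceq\alpha$.

\begin{Proposition}\label{desc}
Both $\bM_\SP$ and $\bM_\GW$ lie in $\mathcal{R}_N$, and $\bM_\GW$
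is a unit of $\mathcal{R}_N$.
\end{Proposition}

\subsection{Proof of Proposition \ref{desc}}
By Section \ref{srel}, $\bM(\alpha,\lambda)$ lies in $\Lambda$ and
has degree $\wt\alpha-\wt\lambda$. A nonzero entry therefore
satisfies the first inequality defining $\preceq$.

For the second, label every part of a partition $\nu$ by the class
of the fixed point of $S_\infty$ on the fiber through $p$, and
insert $\prod_j\tau_{\alpha_j-1}(S_0)$. This bracket of
$W/S_\infty$ localizes to
$$(s_1s_2)^{\ell(\nu)-\ell(\alpha)}\,\bC(\tau_\alpha\,|\,\nu)\,,$$
and its degree \eqref{degree} is
$(|\alpha|-\ell(\alpha))-(|\nu|-\ell(\nu))$. So
$\bC(\tau_\alpha\,|\,\nu)=0$ unless
$|\nu|-\ell(\nu)\leq|\alpha|-\ell(\alpha)$. We apply this to the
three factors of \eqref{caps}, with descendent partitions
$\alpha,\emptyset,\emptyset$, and add. The result is the second
inequality. Hence $\bM\in\mathcal{R}_N$ in both theories.

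Consider now $\bM_\GW(\alpha,\lambda)$ for partitions of the same
size and the same length $\ell$. The entry has degree 0, so we may
work non-equivariantly and place the $\ell$ point conditions on
distinct fibers of $W\to\PP^2$. Each connected component of the
domain maps onto a fiber and contains a relative point. There must
then be exactly $\ell$ components, each with one marking and one
relative point. A component with insertion $\tau_{a-1}(\p)$ and
tangency $b$ contributes only if $a=b$, by dimension. Its series
is then nonzero, since the genus 0 term is the relative invariant
$$\big\langle\tau_{a-1}(\mathrm{pt})\,\big|\,(a)
\big\rangle^{\PP^1/\infty}_{0}=\frac{1}{a!}$$
of \cite[Section 1]{OP}. Thus the entry is zero for
$\lambda\neq\alpha$, and is a nonzero element of $\Q(i)((u))$ for
$\lambda=\alpha$.

We have shown $\bM_\GW=\Delta(1-\mathsf{N})$, where $\Delta$ is a
diagonal unit of $\mathcal{R}_N$ and $\mathsf{N}\in\mathcal{R}_N$
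is supported on the entries with $|\lambda|<|\alpha|$. Since
$\mathsf{N}$ is nilpotent, $\bM_\GW$ is a unit. \qed

\section{Independence: blow-ups}\label{sblow}

\subsection{Overview}
Only Gromov-Witten theory appears in this section. By
\eqref{count}, the matrix in the following statement is square.

\begin{Proposition}\label{blow}
The matrix $\bR_\GW(\bB_\alpha,\mu)$, with $\wt\alpha\leq N$ and
$\wt\mu\leq N$, is invertible over $\kk_\GW$.
\end{Proposition}

We test the $\bB_\alpha$ against descendents of $S_\infty$ in $W$.
Non-equivariantly, the centers of the blow-ups can be separated,
and $\bB_\alpha$ becomes a monomial in the one-part insertions.
The latter are algebraically independent by a genus 0 calculation
on $W_1$, which we do first.

\subsection{Genus 0 invariants of $W_1$}
We work non-equivariantly. Let $h$, $F$, and $E$ denote the
pull-back of the hyperplane class of $\PP^2$, the class of
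$S_\infty$, and the exceptional divisor on $W_1$. We have
$$F^2=FE=0\,,\qquad \int_{W_1}h^2F=1\,.$$

\begin{Lemma}\label{genus0}
Let $d,m\geq1$ and $\beta=((m+d)\bL;d)$. The connected genus $0$
invariants of $W_1$ satisfy
$$\langle\tau_{2m}(F)\rangle_{0,\beta}
=\frac{(d-1)!}{d\cdot m!\,(m+d)!}\,,$$
$$\langle\tau_{2m-1}(F)\,\tau_0(E^2)\rangle_{0,\beta}
=-dm\,\langle\tau_{2m}(F)\rangle_{0,\beta}\,.$$
\end{Lemma}

\begin{proof}
We use the following case of Givental's mirror theorem \cite{Gi}.
Let $V$ be a nonsingular projective toric variety with $c_1(V)$ nef
and toric divisors $D_\rho$. For an effective class $\delta\neq0$,
put
$$I_\delta=\prod_\rho
\frac{\prod_{j\leq0}(D_\rho+jz)}
{\prod_{j\leq D_\rho\cdot\delta}(D_\rho+jz)}\,.$$
If every $I_\delta$ is $O(z^{-2})$, the mirror map is trivial and
$$\int_V\gamma\cdot I_\delta=\sum_{a\geq0}z^{-a-2}\,
\langle\tau_a(\gamma)\rangle_{0,\delta}\,.$$

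The toric divisors of $W_1$ are
$$h,\quad h-E,\quad h-E,\quad F,\quad F-E,\quad E\,.$$
The classes $h$, $F$, and $h+F-E$ are base point free. Let
$a,b,c\geq0$ be their degrees on $\delta$. Then $d_\delta=a+2c$, so
$c_1(W_1)$ is nef. If $n$ toric divisors have negative degree on
$\delta$, then $I_\delta=O(z^{-d_\delta-n})$. For $d_\delta=0$, we
have $a=c=0$, and both divisors $h-E$ have degree $c-b<0$. For
$d_\delta=1$, the divisor $F-E$ has degree $c-a=-1$. So the theorem
applies.

On $\beta$, the six divisors have degrees $0,-d,-d,m+d,m,d$.
Therefore
$$F\cdot I_\beta=
\frac{F\prod_{j=0}^{d-1}(h-jz)^2}{(m+d)!\,m!\,d!\;z^{2m+2d}}
=\frac{(d-1)!^2}{(m+d)!\,m!\,d!}\;h^2F\,z^{-2m-2}\,,$$
which proves the first formula.

For the second, let $\phi_e$ and $\phi^e$ be dual homogeneous bases
of $H^*(W_1)$. The topological recursion relation reads
$$\langle\tau_{2m}(F),E,F-E\rangle_{0,\beta}=
\sum_{\beta'+\beta''=\beta}\ \sum_e\
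\langle\tau_{2m-1}(F),\phi_e\rangle_{0,\beta'}\,
\langle\phi^e,E,F-E\rangle_{0,\beta''}\,.$$
By the divisor equation and $FE=F^2=0$, the left side is
$dm\,\langle\tau_{2m}(F)\rangle_{0,\beta}$. The terms with
$\beta''=0$ add up to
$\langle\tau_{2m-1}(F),-E^2\rangle_{0,\beta}$.

The remaining terms vanish. Indeed, $h$ is nef and has degree 0 on
$\beta$, so $\beta''=(k''\bL;d'')$. The last factor is then
$d''(k''-d'')\langle\phi^e\rangle_{0,\beta''}$, and the dimension
constraint is $\deg\phi^e=2(k''-d'')+1$. Either $k''=d''$, or
$\phi^e$ is a multiple of the point class. A connected curve which
is contracted in $\PP^2$ and passes through a general point misses
$E$, so the second case requires $d''=0$.
\end{proof}

\subsection{Proof of Proposition \ref{blow}}
Introduce variables $Q,t_1,t_2,\dots$, invertible variables $y_j$,
and variables $\eta_j$ with $\eta_j^2=0$. Form the non-equivariant
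series
\begin{multline*}
\cZ_n=\sum_{k,d_1,\dots,d_n}Q^k\,y_1^{d_1}\cdots y_n^{d_n}\\
\cdot\bZ'_\GW\Big(W_n;u\,\Big|
\prod_{j=1}^n\big(1+\eta_j\tau_0(E_j^2)\big)\,
\exp\Big(\sum_{a\geq1}t_a\tau_a(F)\Big)
\Big)_{(k\bL;d_1,\dots,d_n)}\,.
\end{multline*}
The blow-ups of $W$ at $n$ arbitrary successive points form a
smooth projective family over a connected base, on which $F$ and
the $E_j$ are defined. By deformation invariance, we may compute
$\cZ_n$ on the blow-up at $n$ points lying in distinct fibers of
$W\to\PP^2$.

A connected curve which contributes lies over a single point of
$\PP^2$, so it meets at most one $E_j$. If it has nonzero degree on
$E_j$, or carries the insertion $\tau_0(E_j^2)$, it lies in the
fiber containing $E_j$. Near that fiber, the geometry is $W_1$.
The series of connected invariants is thus a term free of all
$y_j$ and $\eta_j$, plus $\sum_jg(y_j,\eta_j)$ for a series $g$
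independent of $n$ and $j$. By the dimension constraint, it is a
power series in $Q,t,\eta$ without constant term, with
coefficients which are Laurent polynomials in the $y_j$. Its
exponential is $\cZ_n$, so
\begin{equation}\label{product}
\cZ_n=\zeta_n\prod_{j=1}^nb(y_j,\eta_j)\,,\qquad
b(y,\eta)=\cZ_1/\cZ_0\,,
\end{equation}
with $\zeta_n$ free of the $y_j$ and $\eta_j$.

Next, apply Lemma \ref{factor} to blow-up insertions of weight at
most 1. Those of negative weight give 0. For weights 0 and 1, only
$\mu=\emptyset$ occurs. If all $d_j=0$, then $\bR(\bB,\emptyset)$
is a bracket in the zero curve class, equal to 1 if all
$\epsilon_j=0$ and to 0 otherwise. It follows that the constant
term of $\cZ_n$ in $y$ and $\eta$ is $\cZ_0$, and that we can write
$$b=1+\sum_{d\geq1}(b_{2d-1}+\eta\,b_{2d})\,y^d\,,\qquad
\log b=\sum_{d\geq1}(f_{2d-1}+\eta\,f_{2d})\,y^d$$
with $b_a,f_a\in\Q((u))[[Q,t]]$. In particular, $\zeta_n=\cZ_0$.
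By \eqref{product}, the coefficient of $\cZ_{\ell(\alpha)}$ which
corresponds to $\bB_\alpha$ is
\begin{equation}\label{monomial}
\cZ_0\cdot b_{\alpha_1}b_{\alpha_2}\cdots b_{\alpha_{\ell(\alpha)}}\,.
\end{equation}

We claim $f_1,f_2,\dots$ are algebraically independent over
$\Q(i)((u))$. They are generating series of connected invariants of
$W_1$. At $t=0$, the derivative $\partial f_a/\partial t_j$ involves
at most one power of $Q$, and vanishes for $a+j$ even, by
dimension. Set $Q=1$ and take the coefficient of $u^{-2}$, the
lowest possible power. The Jacobian matrix becomes the sum of two
blocks,
$$(a,j)=(2d-1,2m)\qquad\text{and}\qquad(a,j)=(2d,2m-1)\,,$$
whose entries are the two invariants of Lemma \ref{genus0}. After
rescaling rows and columns, each block is
$$\left[\frac{1}{(m+d)!}\right]_{d,m\geq1}\,.$$
The rows are linearly independent: in a finite relation with
smallest index $d_0$, multiply by $(m+d_0)!$ and let $m\to\infty$.
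So every finite set of rows of $[\partial f_a/\partial t_j]$ has a
nonzero maximal minor. The claim follows, since by the chain rule
the partial derivatives of a polynomial relation of least degree
would again be relations.

Each $b_a-f_a$ is a polynomial in $f_1,\dots,f_{a-1}$. Hence the
$b_a$ are algebraically independent too, and the series
\eqref{monomial} are linearly independent. Consider the matrix
$$\langle W\,|\,\bB_\alpha\cdot I\rangle^\GW_{k\bL}\ \in\Lambda$$
with rows indexed by $\alpha\in\cP_N$ and columns by $(k,I)$. The
normalization of the bracket only rescales rows and columns. So
the matrix has rank $r_N$ at $s=0$, and therefore over $\kk_\GW$.
By Lemma \ref{factor}, it factors through the $r_N\times r_N$
matrix $\bR_\GW(\bB_\alpha,\mu)$, which must be invertible. \qed

\section{Descendent correspondence}\label{sproof}

\subsection{Proof of Theorem \ref{vertex}}
Fix $N$, and regard capped vertices as functions of $\blam$. Let
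$V_\SP$ and $V_\GW$ be the spans, over $\kk_\SP$ and $\kk_\GW$, of
the functions $\bG_\mu$ with $\wt\mu\leq N$ in the two theories.
By \eqref{count} and Lemma \ref{factor}, each space has dimension at
most $r_N$ and contains the functions
$$\bC(\tau_\alpha\,|\,\cdot\,)\,,\qquad
\bC(\bB_\alpha\,|\,\cdot\,)\,,\qquad\alpha\in\cP_N\,,$$
of its theory.

By \eqref{caps}, a linear relation among the 1-leg restrictions of
the functions $\bC_\GW(\tau_\alpha\,|\,\cdot\,)$ gives a relation
among the rows of $\bM_\GW$. There is none by Proposition
\ref{desc}. So these functions form a basis of $V_\GW$, as do the
$\bG_\mu$, and restriction to one leg is injective on $V_\GW$. By
Proposition \ref{blow}, the $\bC(\bB_\alpha\,|\,\cdot\,)$ are also a
basis. We can therefore find partitions $\nu^1,\dots,\nu^{r_N}$
with
\begin{equation}\label{minor}
\det\big[\bC(\bB_\alpha\,|\,\nu^j)\big]\neq0\,.
\end{equation}

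By Lemma \ref{agree}, the determinant \eqref{minor} is the same
element of $\kk$ in both theories. The $r_N$ functions
$\bC(\bB_\alpha\,|\,\cdot\,)$ are thus independent in $V_\SP$, and
so form a basis. For $\alpha\in\cP_N$, write
$$\bC_\SP(\tau_\alpha\,|\,\cdot\,)=
\sum_{\sigma\in\cP_N}a_{\alpha,\sigma}\,
\bC(\bB_\sigma\,|\,\cdot\,)\,,\qquad
a_{\alpha,\sigma}\in\kk_\SP\,.$$
Evaluate at the $\nu^j$. By (D) and \eqref{minor}, all the
$a_{\alpha,\sigma}$ lie in $\kk$. The left side therefore takes
values in $\kk$ and, by Lemma \ref{agree}, becomes an element of
$V_\GW$ under $-q=e^{iu}$. Expanding it in the descendent basis
gives \eqref{vcorr}, with $\ha$ running over $\cP_N$.

Evaluation at $\blam=(\emptyset,\emptyset,\emptyset)$ shows
$\bK_{\alpha,\emptyset}=0$ for $\alpha\neq\emptyset$. Since $N$ is
arbitrary, the functions $\bC_\GW(\tau_{\ha}\,|\,\cdot\,)$ for all
$\ha$ are linearly independent. So $\bK$ is unique and does not
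depend on $N$. Both vertices are unchanged when the $\lambda^k$ and
the $s_k$ are permuted simultaneously. By uniqueness, $\bK$ is
symmetric in $s_1,s_2,s_3$.

Finally, substitute \eqref{vcorr} in the factor of \eqref{caps} at
$p$, and use (C) for the other two factors. We obtain
$\bM_\SP=\bK\,\bM_\GW$ on $\cP_N$. By Proposition \ref{desc},
$$\bK=\bM_\SP\,\bM_\GW^{-1}\in\mathcal{R}_N\,.$$
This gives the polynomiality and homogeneity in (ii). It also gives
(i), because $\ha\preceq\alpha$ implies $|\ha|\leq|\alpha|$. \qed

\subsection{Proof of Theorem \ref{main}}
Expand both sides of (iii) by (B). The gluing factors are equal,
the capped edges match by (C), and the capped vertices match by
Theorem \ref{vertex}. The sum is finite, so the rationality of the
edges and vertices implies that of $\bZ_\SP$. \qed

\section{Non-equivariant limit}\label{slimit}

\subsection{Construction of $\widetilde{\mathsf{K}}$}
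Let $c_1,c_2,c_3$ be the elementary symmetric functions of $s$. We
treat $\widehat\tau_\alpha=\sum_{\ha}\bK_{\alpha,\ha}\tau_{\ha}$ as
a polynomial in commuting symbols $\tau_0,\tau_1,\dots$. Define
$\kappa_\alpha=\sum_{\ha}\widetilde\bK_{\alpha,\ha}\tau_{\ha}$ by
induction on $\ell=\ell(\alpha)$ from
\begin{equation}\label{cumulant}
\widehat\tau_\alpha=\sum_P\ \prod_{S\in P}
c_3^{|S|-1}\,\kappa_{\alpha_S}\,,
\end{equation}
where $P$ runs over the set partitions of $\{1,\dots,\ell\}$. The
entries of $\widetilde\bK$ are symmetric elements of
$\Lambda[c_3^{-1}]$. They vanish unless $0<|\ha|\leq|\alpha|$ and
$\wt\ha\leq\wt\alpha$.

\subsection{Proof of Theorem \ref{limit}}
Expand $\gamma_j=\sum_v(\gamma_j/c_3)|_v\,\p_v$ over the fixed
points. By Theorem \ref{main} and \eqref{cumulant}, the stable pairs
insertion $\prod_j\tau_{\alpha_j-1}(\gamma_j)$ corresponds to
\begin{equation}\label{fixedsum}
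\sum_P\ \prod_{S\in P}\ \sum_v
\frac{\gamma_S}{c_3}\Big|_v\ \kappa_{\alpha_S}(\p_v)\,.
\end{equation}
The push-forward of a class $\gamma$ along the small diagonal is
$$\sum_v\frac{\gamma}{c_3}\Big|_v\ \p_v\otimes\dots\otimes\p_v\,.$$
So the factors indexed by $S$ in \eqref{fixedsum} and \eqref{bar}
agree whenever $\kappa_{\alpha_S}$ has coefficients in $\Lambda$.
We need only prove that every $\kappa_\alpha$ does, which we do by
induction on $\ell$.

By \eqref{caps} and Theorem \ref{vertex}, rule \eqref{fixedsum} also
holds for $W/S_\infty$ in the classes $k\bL$, provided the
$\gamma_j$ are supported on $S_0$. Take
$$\gamma_1=\p\,,\qquad\gamma_2=\dots=\gamma_\ell=[S_0]\,.$$
The stable pairs bracket lies in $\Lambda$ by Section \ref{srel}.
By induction, the terms of \eqref{fixedsum} in which $P$ has more
than one block are descendents of non-localized classes, so their
brackets lie in $\Lambda$ as well. The remaining term is
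$s_3^{\ell-1}\kappa_\alpha(\p)$. Thus
$$s_3^{\ell-1}\sum_{\ha}\widetilde\bK_{\alpha,\ha}\,
\bM_\GW(\ha,\lambda)\in\Lambda$$
for all $\lambda$. By Proposition \ref{desc} with $N=\wt\alpha$, we
have $s_3^{\ell-1}\widetilde\bK_{\alpha,\ha}\in\Lambda$. By
symmetry, $s_1^{\ell-1}\widetilde\bK_{\alpha,\ha}\in\Lambda$ too.
Since $s_1$ and $s_3$ are coprime,
$\widetilde\bK_{\alpha,\ha}\in\Lambda$. \qed

\end{document}
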